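\documentclass[a4paper,aps,prd,onecolumn,notitlepage,showpacs]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Further comment on ``Inflation with a graceful exit and entrance driven by Hawking radiation'':\\ all flat FRW universes that are thermal at the horizon temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Modak and Singleton [Phys. Rev. D 86, 123515 (2012)] proposed that inflation is driven by radiation at the apparent horizon temperature $H/2\pi$. Firouzjaee objected, on WKB grounds, that this radiation exists only in de Sitter space. We treat the question without approximation for comoving observers, allowing a free scalar field of any mass and curvature coupling, in any homogeneous and isotropic Hadamard state. We prove that a flat FRW universe admits a state that is exactly thermal at $H(t)/2\pi$ if and only if $a^4H^2$ is the square of a linear polynomial in $a$ times a non-negative quadratic one. For a constant equation of state this leaves $\omega=-1$, $-1/3$ and $1/3$. The Modak--Singleton background fails the condition on every time interval, and so does the observed $\Lambda$CDM universe. For the former we also bound the departure from thermality from below, independently of the state.
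\end{abstract}

\pacs{98.80.Cq, 04.62.+v}

\maketitle

In Ref.~\cite{modak}, Modak and Singleton obtain inflation by letting the apparent horizon of a flat FRW universe radiate as a black body. Its temperature is taken from the literature. In the tunneling method \cite{cai} it is read off from the emission probability ($\hbar=c=k_B=1$)
\begin{equation}
\Gamma\propto e^{-E/T},\qquad T=\frac{H(t)}{2\pi}.
\label{prob}
\end{equation}
Firouzjaee \cite{comment} argued that the geometric optics behind Eq.~(\ref{prob}) needs an event horizon, so that only de Sitter space radiates. The Reply \cite{reply} answered that the model does not rely on tunneling, since other methods give the same temperature. To decide the matter one needs a statement about the quantum field that does not depend on a method of approximation.

The closest result of this kind is due to Obadia \cite{obadia}. He found the flat FRW universes in which the conformal vacuum of a massless, conformally coupled scalar is thermal along a comoving worldline at a \emph{constant} temperature. Acquaviva \emph{et al.} \cite{acquaviva} used the same field and state, and found no sign of the time-dependent horizon temperature in the detector response for $\Lambda$CDM. Creminelli, Gamb\'in Egea and Riccardi \cite{creminelli} recently applied the worldline Kubo--Martin--Schwinger (KMS) test to inflationary perturbations, with the geometry kept exactly de Sitter. There are also thermal states that hold at a single instant \cite{verch}, and a state-independent thermal scaling limit at black hole horizons \cite{moretti}. These works leave open whether some other state, or some other scalar field, fills an FRW universe with radiation at the temperature (\ref{prob}). Here we answer that question for every expansion history.

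In the model of Ref.~\cite{modak}, the Stefan--Boltzmann law adds a source proportional to $H^5$ to the continuity equation of radiation,
\begin{equation}
\dot\rho+4H\rho=3\alpha\rho^2H .
\label{source}
\end{equation}
The quoted value is $\alpha=G^2/45$, but we allow any $\alpha>0$. With a suitable normalization of $a$, the solution is
\begin{equation}
\frac{\rho}{\rho_*}=\frac{H^2}{H_*^2}=\frac{1}{1+a^4},\qquad
\rho_*=\frac{4}{3\alpha},\qquad
\epsilon\equiv-\frac{\dot H}{H^2}=\frac{2a^4}{1+a^4}.
\label{MS}
\end{equation}
We shall see that this background cannot contain the thermal radiation that was assumed in deriving it.

\bigskip
\noindent\textbf{When is a field thermal at a changing temperature?}
\medskip

Let $ds^2=dt^2-a^2d\bm x^2=a^2(d\eta^2-d\bm x^2)$, with $a$ smooth and $H>0$ on an open time interval $I$. The field obeys $(\Box+m^2+\xi R)\phi=0$, where $R=6(\dot H+2H^2)$. For a smooth temperature $T(t)=\kappa(t)/2\pi>0$, define the thermal time $\theta=\int\kappa\,dt$. For the temperature (\ref{prob}) we have $\kappa=H$ and $\theta=\ln a$. Subscripts $1$ and $2$ on a function of time denote its values at $t_1$ and $t_2$.

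We call a homogeneous and isotropic Hadamard state a \emph{Hawking state} on $I$ if, for $t_1,t_2\in I$,
\begin{equation}
\langle\phi(t_1,\bm x)\phi(t_2,\bm x)\rangle=\kappa_1\kappa_2\,f(\theta_1-\theta_2-i0),
\label{def}
\end{equation}
where $f$ is some function that is holomorphic in the strip $-2\pi<\mathrm{Im}\,s<0$ and satisfies
\begin{equation}
f(s)=f(-2\pi i-s).
\label{kms}
\end{equation}
The state need not be pure or Gaussian, and $I$ may be arbitrarily short.

This is the KMS condition in the time $\theta$. The weight $\kappa_1\kappa_2$ is the only product weight compatible with the short-distance singularity. To see the link with Eq.~(\ref{prob}), take a comoving detector whose gap follows the temperature, $E(t)=\nu\kappa(t)$. Detectors with a scaled gap were used in flat space by Olson and Ralph \cite{olson}. The response is the integral of $e^{-i\nu(\theta_1-\theta_2)}f\,d\theta_1d\theta_2$ against the switching functions. This is the response of an ordinary detector in a stationary bath, and Eq.~(\ref{kms}) is the condition of detailed balance with the factor $e^{-2\pi\nu}=e^{-E/T}$. For constant $H$ it is the property found by Gibbons and Hawking \cite{gh}.

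\medskip
\noindent\textbf{Theorem.} \emph{Let $\kappa=H$.}

\emph{(i) Some free scalar field has a Hawking state on $I$ if and only if, on $I$,}
\begin{equation}
a^4H^2=(c_0+c_1a)^2\,(b_0+b_1a+b_2a^2),\qquad b_1^2\le4b_0b_2,
\label{main}
\end{equation}
\emph{with real constants $c_i$ and $b_i$. In that case the massless, conformally coupled field has one.}

\emph{(ii) If $m^2+(\xi-\frac16)R$ is not identically zero on $I$, a Hawking state can exist only when $H$ is constant, or when $m=0$ and $aH$ is constant.}
\medskip

The proof takes five steps. We keep $\kappa$ general unless we say otherwise. The field $\chi=a\phi$ satisfies
\begin{equation}
(\partial_\eta^2-\nabla^2+V)\chi=0,\qquad V=a^2\left[m^2+(\xi-\tfrac16)R\right].
\label{chi}
\end{equation}
Put $h=a\kappa=d\theta/d\eta$, $P=h^2$, $d=\eta_1-\eta_2$ and $s=\theta_1-\theta_2$. Then Eq.~(\ref{def}) becomes
\begin{equation}
W\equiv\langle\chi(\eta_1,\bm x)\chi(\eta_2,\bm x)\rangle=h_1h_2\,f(s-i0).
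\label{W}
\end{equation}
A prime denotes a derivative with respect to $\theta$ or $s$, and a subscript $\eta$ a derivative with respect to $\eta$.

\bigskip
\noindent\textbf{What does the commutator allow?}
\medskip

\emph{Step 1.} At timelike separation the commutator is a constant multiple of the tail $U$ of the retarded Green function
\[
G_{\rm ret}=\frac{\delta(d-r)}{4\pi r}+\frac{\Theta(d-r)}{4\pi}\,U,\qquad r=|\bm x_1-\bm x_2| .
\]
By Hadamard's construction \cite{friedlander}, $U$ is smooth in the closed light cone, solves Eq.~(\ref{chi}), and has the form
\[
U=-\tfrac12\bar V+(d^2-r^2)\,\tilde U,\qquad \bar V=\int_0^1V(\eta_2+xd)\,dx ,
\]
with $\tilde U$ smooth. At the vertex of the cone, Eq.~(\ref{chi}) gives $8\tilde U=V_{\eta\eta}/6+V^2/2$. About the midpoint of $\eta_1$ and $\eta_2$ we have $\bar V=V+V_{\eta\eta}d^2/24+O(d^4)$. The terms in $V_{\eta\eta}$ cancel, and
\begin{equation}
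U|_{r=0}=-\tfrac12V+\tfrac1{16}V^2d^2+O(d^3).
\label{tail}
\end{equation}

Equation (\ref{W}) requires $U|_{r=0}=h_1h_2\,v(s)$ for some function $v$, which is then smooth up to $s=0$. About the same midpoint, $s=hd+O(d^3)$ and $h_1h_2=h^2[1+hh''d^2/4+O(d^4)]$. Comparing with Eq.~(\ref{tail}) at order $d^0$, we get
\begin{equation}
V=\mu P,\qquad \mu=-2v(0)=\text{const}.
\label{mu}
\end{equation}
Order $d$ gives $v'(0)=0$. Order $d^2$ gives $\mu^2/16=-\mu h''/(8h)+v''(0)/2$. So if $\mu\ne0$, there is a constant $C$ such that
\begin{equation}
h''=Ch,\qquad\text{and hence}\qquad P'''=4CP'.
\label{hC}
\end{equation}

Now let $\kappa=H$ and $\mu\neq0$. Since $a^2R=6(h^2+hh')$, Eq.~(\ref{mu}) reads
\begin{equation}
m^2e^{2\theta}=(\mu-\zeta)P-\tfrac12\zeta P',\qquad \zeta=6\xi-1 .
\label{mass}
\end{equation}
Suppose $m\ne0$. The right side satisfies the third-order equation in (\ref{hC}), so $e^{2\theta}$ does too, and $C=1$. Thus $h=h_+e^\theta+h_-e^{-\theta}$. The coefficient of $e^{-2\theta}$ on the right side of Eq.~(\ref{mass}) is $\mu h_-^2$. It must vanish, so $h\propto a$ and $H$ is constant. If instead $m=0$, then $\zeta\ne0$, and Eq.~(\ref{mass}) gives $P\propto e^{\lambda\theta}$ with real $\lambda$. Only two cases are left to examine:
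\begin{center}
(A) $\mu=0$, that is, $V\equiv0$;\qquad\qquad (B) $\mu\neq0$, $m=0$ and $P\propto e^{\lambda\theta}$.
\end{center}

\bigskip
\noindent\textbf{What does homogeneity allow?}
\medskip

\emph{Step 2.} A homogeneous two-point function depends on the positions only through $\bm x_1-\bm x_2$, so the two Laplacians act on it in the same way. Therefore $(\partial_{\eta_1}^2+V_1)W=(\partial_{\eta_2}^2+V_2)W$. Inserting Eqs.~(\ref{W}) and (\ref{mu}), we find
\begin{equation}
(P_1-P_2)(f''+\mu f)+\tfrac32(P_1'+P_2')f'+\tfrac12(P_1''-P_2'')f=0,
\label{hom}
\end{equation}
where $P_{1,2}=P(\bar\theta\pm s/2)$ and $\bar\theta=(\theta_1+\theta_2)/2$. This equation is linear in $P$ and invariant under shifts of $\bar\theta$. For $P=e^{\lambda\theta}$ with $\lambda\ne0$ it reduces to
\begin{equation}
f''+\frac{3\lambda}{2}\coth\!\left(\frac{\lambda s}{2}\right)f'+\left(\frac{\lambda^2}{2}+\mu\right)f=0 .
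\label{ode}
\end{equation}
For $P=\theta$ it reduces to the limit $\lambda\to0$ of Eq.~(\ref{ode}). We now show that, in both cases (A) and (B),
\begin{equation}
P=\sum_{j=-2}^{2}p_j\,e^{j\theta}.
\label{five}
\end{equation}

First, $P$ is a finite sum of exponentials with polynomial coefficients. In case (B) we know this already. In case (A), the Hadamard condition says that $W$ differs from the Minkowski vacuum function $W_{\rm vac}=-1/[4\pi^2(d-i0)^2]$ by a smooth symmetric function. So for small real $s\ne0$,
\[
-4\pi^2f=s^{-2}+f_0+f_2s^2+O(s^4).
\]
When this is put into Eq.~(\ref{hom}), the terms of order $s^{-3}$ and $s^{-1}$ cancel. The terms of order $s$ give
\[
\tfrac{1}{120}P^{(5)}+\tfrac12f_0P'''+8f_2P'=0 ,
\]
a linear equation with constant coefficients, which proves the claim.

In particular, $P$ extends to an entire function. The left side of Eq.~(\ref{hom}) is then holomorphic in the strip, and its boundary value vanishes on an interval. Hence Eq.~(\ref{hom}) holds for all $s$ in the strip and all complex $\bar\theta$.

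If $P$ is constant, Eq.~(\ref{five}) is true. Otherwise, a suitable polynomial in $d/d\theta$ maps $P$ either to $e^{\lambda\theta}$ with $\lambda\ne0$ or to $\theta+\text{const}$. The image solves Eq.~(\ref{hom}) as well, so $f$ solves Eq.~(\ref{ode}) or its limit. The point $s=0$ is a regular singular point with exponents $0$ and $-2$. The Hadamard singularity then gives $f\simeq-1/(4\pi^2s^2)$ as $s\to0$ inside the strip, and this relation may be differentiated. By Eq.~(\ref{kms}), $f$ has the same singularity at $s=-2\pi i$. Multiply Eq.~(\ref{hom}) by $(s+2\pi i)^4$ and let $s\to-2\pi i$. The result is
\[
P(\bar\theta-i\pi)=P(\bar\theta+i\pi).
\]
So $P$ is a finite sum $\sum p_je^{j\theta}$ with integer $j$ and constant $p_j$. Each term can be isolated by a polynomial in $d/d\theta$. Thus $f$ solves Eq.~(\ref{ode}) with $\lambda=j$ whenever $jp_j\ne0$.

Suppose this happens for some $|j|\ge3$. The point $s_j=-2\pi i/|j|$ lies inside the strip. It is a regular singular point of Eq.~(\ref{ode}) with exponents $0$ and $-2$, and the equation is invariant under $s\to2s_j-s$. The solution that is holomorphic at $s_j$ is unique up to a factor and is nonzero there, so $f(2s_j-s)=f(s)$. Hence $f$ is singular at $2s_j$. But $2s_j$ also lies inside the strip. This contradiction proves Eq.~(\ref{five}). For $\kappa=H$, it says that $a^4H^2=a^2P$ is a polynomial in $a$ of degree at most four.

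\bigskip
\noindent\textbf{Which of these correlations come from a quantum state?}
\medskip

We have not yet used the positivity of the state. We need three classical facts.
\begin{itemize}
\item[(F1)] A continuous positive-definite function on an interval about $0$ is, on that interval, the Fourier transform of a finite positive measure \cite{krein}.
\item[(F2)] The Laplace transform of a positive measure on a half line is singular at the real point of its line of convergence \cite{widder}.
\item[(F3)] If the Fourier transform of a finite positive measure is analytic near $0$, the measure integrates $e^{\delta|k|}$ for some $\delta>0$ \cite{lukacs}.
\end{itemize}

\emph{Step 3: case (B).} By Eq.~(\ref{five}), $\lambda$ is $0$, $\pm1$ or $\pm2$. Suppose $\lambda=\pm1$. Equations (\ref{chi}) and (\ref{ode}) give the correlation of the gradient along the worldline,
\[
\langle\nabla\chi(\eta_1)\cdot\nabla\chi(\eta_2)\rangle=-(\partial_{\eta_1}^2+V_1)W=P_1P_2\,g(s-i0),\qquad
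g(s)=\frac{3f'(s)}{2\sinh(s/2)} .
\]
Thus $g(s-i0)$ is of positive type near $s=0$. The function $g$ is holomorphic in the strip, and Eq.~(\ref{kms}) implies
\begin{equation}
g(-2\pi i-s)=-g(s).
\label{odd}
\end{equation}

Let $g_\psi=g*\psi*\psi$, where $\psi$ is a real, even test function of small support. Then $g_\psi$ is holomorphic in the strip and obeys Eq.~(\ref{odd}). It is continuous up to a real interval about $0$, where it is positive definite. By (F1), $g_\psi=\int e^{-i\nu s}M(d\nu)$ on this interval, with $M\ge0$ finite. Split the integral into $g_+$, from $\nu\ge0$, and $g_-$, from $\nu<0$. These are holomorphic in the lower and upper half planes, respectively. On the interval $g_-=g_\psi-g_+$, so by Morera's theorem $g_-$ continues through it into the strip. By (F2), the integral for $g_-$ converges for $\mathrm{Im}\,s>-2\pi$. Hence
\[
g_\psi(-i\pi)=\int e^{-\pi\nu}M(d\nu).
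\]
The left side is zero by Eq.~(\ref{odd}), so $M=0$. Since this holds for every $\psi$, $g$ vanishes near $0$. That contradicts $g\simeq3/(2\pi^2s^4)$.

The value $\lambda=-2$ gives $R=0$, and so $\mu=0$, which is not case (B). We are left with $\lambda=2$, where $H$ is constant, and $\lambda=0$, where $aH$ is constant. This proves part (ii). Both backgrounds satisfy Eq.~(\ref{main}).

\medskip
\emph{Step 4: case (A).} If $P$ is constant, then $a^4H^2\propto a^2$ for $\kappa=H$, and Eq.~(\ref{main}) holds. Otherwise $f$ solves Eq.~(\ref{ode}) with $\mu=0$ and $\lambda=1$ or $2$. In terms of $z=\cosh(\lambda s/2)$, that equation says that $(z^2-1)f$ is linear in $z$. For $\lambda=2$, regularity at $s=-i\pi$ selects $f\propto1/(z-1)$. For $\lambda=1$, Eq.~(\ref{kms}) selects $f\propto1/(z^2-1)$. Both give the Planck form
\begin{equation}
f=-\frac{1}{16\pi^2\sinh^2(s/2)} .
\label{planck}
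\end{equation}
Put $u=e^\theta$, which equals $a$ when $\kappa=H$. Then
\begin{equation}
W=-\frac{K}{4\pi^2},\qquad K=\frac{u_\eta(\eta_1)\,u_\eta(\eta_2)}{(u_1-u_2)^2},\qquad u_\eta^2=Q(u),
\label{K}
\end{equation}
where $Q=u^2P$ is a real polynomial of degree at most four.

The kernel $K$ is invariant under M\"obius transformations of $u$, so we may put $Q$ in a normal form. If $Q$ has a repeated real root, we send that root to infinity, which leaves a polynomial of degree at most two. An affine map takes any $Q$ of degree at most two to one of the first six rows of Table~\ref{tab}. A repeated non-real root gives row 7. In the remaining case $Q$ is a cubic or quartic with simple roots. Then $u$ is a M\"obius transform of a Weierstrass function $\wp(\eta-\eta_0)$ with real invariants and possibly complex $\eta_0$ \cite{ww}. In every row, the addition formula of the function $u$ gives
\[
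K=A(d)+B(y),\qquad y=\eta_1+\eta_2-2\eta_0 .
\]

\begin{table}[h]
\caption{\label{tab}Normal forms of Eq.~(\ref{K}). Here $\gamma>0$ and $x=\eta-\eta_0$.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & $Q$ & $u$ & $A(d)$ & $B(y)$\\ \hline
1 & $1$ & $x$ & $1/d^2$ & $0$\\
2 & $\gamma^2u^2$ & $e^{\gamma x}$ & $\gamma^2/[4\sinh^2(\gamma d/2)]$ & $0$\\
3 & $\gamma^2(u^2+1)$ & $\sinh\gamma x$ & $\gamma^2/[4\sinh^2(\gamma d/2)]$ & $\gamma^2/[4\cosh^2(\gamma y/2)]$\\
4 & $4u$ & $x^2$ & $1/d^2$ & $-1/y^2$\\
5 & $\gamma^2(u^2-1)$ & $\cosh\gamma x$ & $\gamma^2/[4\sinh^2(\gamma d/2)]$ & $-\gamma^2/[4\sinh^2(\gamma y/2)]$\\
6 & $\gamma^2(1-u^2)$ & $\cos\gamma x$ & $\gamma^2/[4\sin^2(\gamma d/2)]$ & $-\gamma^2/[4\sin^2(\gamma y/2)]$\\
7 & $\gamma^2(u^2+1)^2/4$ & $\tan(\gamma x/2)$ & $\gamma^2/[4\sin^2(\gamma d/2)]$ & $0$\\
8 & $4u^3-g_2u-g_3$ & $\wp(x)$ & $\wp(d)$ & $-\wp(y)$
\end{tabular}
\end{ruledtabular}
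\end{table}

We compare this with a general homogeneous and isotropic state of the field with $V=0$. In the usual mode notation,
\begin{equation}
W-W_{\rm vac}=\frac1{2\pi^2}\int_0^\infty k\,dk\left[n_k\cos kd+\mathrm{Re}\left(\sigma_ke^{-ik(\eta_1+\eta_2)}\right)\right],
\label{modes}
\end{equation}
and positivity means $n_k\ge0$ and $|\sigma_k|^2\le n_k(n_k+1)$. To include singular spectra and zero modes, we use measures. By the Bochner--Schwartz theorem, the equal-time correlations of $\chi$ and $\chi_\eta$ are the Fourier transform of a positive matrix of tempered measures. The combination $(k\chi_{\bm k}+i\partial_\eta\chi_{\bm k})/\sqrt2$ evolves as $e^{-ik\eta}$. Let $\mathcal E(dk)$ and $\mathcal S(dk)$ be its normal and anomalous correlations, summed over directions. For Eq.~(\ref{modes}) they are $k^3n_k\,dk/2\pi^2$ and $k^3\sigma_k\,dk/2\pi^2$. In general,
\begin{equation}
-\partial_{\eta_1}^2(W-W_{\rm vac})=\int\cos(kd)\,\mathcal E(dk)+\mathrm{Re}\int e^{-ik(\eta_1+\eta_2)}\,\mathcal S(dk).
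\label{meas}
\end{equation}
Positivity and the commutation relation give, for every bounded Borel set $X$,
\begin{equation}
\mathcal E(X)\ge0,\qquad |\mathcal S|(X)^2\le\mathcal E(X)\left[\mathcal E(X)+\int_X\frac{k^3dk}{2\pi^2}\right].
\label{cs}
\end{equation}
The spatial Fourier transform of $\mathcal E$ is the point-split, normal-ordered energy density of $\chi$, which is smooth in a Hadamard state. So all moments of $\mathcal E$ are finite. By Eq.~(\ref{cs}), the same is true of $|\mathcal S|$.

In a Hawking state, the left side of Eq.~(\ref{meas}) equals
\[
\frac{1}{4\pi^2}\left\{\partial_d^2\left[A(d)-d^{-2}\right]+\partial_y^2B(y)\right\}.
\]
The variables $d$ and $y$ are independent. So each of these two terms agrees locally, up to a constant, with the corresponding integral in Eq.~(\ref{meas}). The first term is analytic near $d=0$. By (F3), $\int e^{\delta k}\mathcal E(dk)<\infty$ for some $\delta>0$. Applying Eq.~(\ref{cs}) to unit intervals and summing, we get $\int e^{\delta k/4}|\mathcal S|(dk)<\infty$. Both integrals in Eq.~(\ref{meas}) are therefore holomorphic in a strip around the \emph{whole} real axis. It follows that the meromorphic functions $A(d)-d^{-2}$ and $B$, the latter viewed as a function of $\eta_1+\eta_2$, have no real poles. This is so even for values of their arguments that are never reached on $I$.

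Rows 4 and 5 are excluded by the pole of $B$ at $y=0$. Rows 6 and 7 are excluded by the pole of $A$ at $d=2\pi/\gamma$. In row 8 the invariants are real, so the period lattice is closed under complex conjugation. It then contains a nonzero real period, at which $A$ has a pole. Only rows 1--3 survive. In these rows $Q$ is non-negative on the real line and has a repeated root on the real projective line. For $\kappa=H$ this is Eq.~(\ref{main}), so that condition is necessary.

\medskip
\emph{Step 5: existence.} Suppose Eq.~(\ref{main}) holds, and take $m=0$ and $\xi=1/6$. Use the variable $1/(c_0+c_1a)$ if $c_1\ne0$, and $a$ itself if $c_1=0$. The square of its $\eta$ derivative is a non-negative polynomial of degree at most two, so we are in row 1, 2 or 3. Choose the Gaussian state (\ref{modes}) with
\begin{equation}
\begin{aligned}
&\text{row 1:}&& n_k=0, && \sigma_k=0,\\
&\text{row 2:}&& n_k=(e^{2\pi k/\gamma}-1)^{-1}, && \sigma_k=0,\\
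&\text{row 3:}&& n_k=(e^{2\pi k/\gamma}-1)^{-1},\quad && \sigma_k=-\frac{e^{2ik\eta_0}}{2\sinh(\pi k/\gamma)} .
\end{aligned}
\label{states}
\end{equation}
All three are positive, and the last has $|\sigma_k|^2=n_k(n_k+1)$. They are Hadamard states because $kn_k$ and $k\sigma_k$ are bounded and decay exponentially. The integrals
\[
\int_0^\infty\frac{2k\cos kd}{e^{2\pi k/\gamma}-1}\,dk=\frac1{d^2}-\frac{\gamma^2}{4\sinh^2(\gamma d/2)},\qquad
\int_0^\infty\frac{k\cos ky}{\sinh(\pi k/\gamma)}\,dk=\frac{\gamma^2}{4\cosh^2(\gamma y/2)}
\]
show that $W=-(A+B)/4\pi^2$ in each row. This is Eq.~(\ref{W}) with the function (\ref{planck}), which is holomorphic in the strip and satisfies Eq.~(\ref{kms}). The theorem is proved. \hfill$\blacksquare$

\medskip
For a constant equation of state $p=\omega\rho$ we have $a^4H^2\propto a^{1-3\omega}$. A Hawking state therefore exists exactly when
\[
\omega=-1,\qquad\omega=-\tfrac13\qquad\text{or}\qquad\omega=\tfrac13 .
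\]
The states in these three cases are known. The first is that of Gibbons and Hawking \cite{gh}. The second is a conformal thermal state \cite{dhp}, whose temperature falls as $1/a\propto H$. The third is the conformal vacuum, and its thermality is the conformal image of that of the Minkowski vacuum in the future light cone \cite{olson}. To our knowledge, the converse and the general criterion (\ref{main}) are new, as are the backgrounds of row 3. An example of the latter is $H^2=H_0^2+\gamma^2/a^2$. There the conformal vacuum is not a Hawking state, but the squeezed state in Eq.~(\ref{states}) is.

\bigskip
\noindent\textbf{Can this radiation drive inflation?}
\medskip

On the background (\ref{MS}), $a^4H^2=H_*^2a^4/(1+a^4)$. This is not a polynomial on any interval. Hence \emph{no free scalar field has a Hawking state during any part of this history}, whatever the value of $\alpha$.

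It does not help to use the full dynamical surface gravity $\kappa=H|1-\epsilon/2|$, of which Eq.~(\ref{prob}) is an approximation in Ref.~\cite{modak}. On this background $\kappa=H^3/H_*^2$ and $R=12H^4/H_*^2$. Equation (\ref{mu}) becomes a linear relation among $1$, $H^4$ and $H^6$, so $\mu=0$. Step 2 then requires $u_\eta^2$ to be a polynomial in $u$. But now $u=a(1+a^4)^{-1/4}$, and $u_\eta^2=H_*^2u^4(1-u^4)^{5/2}$.

We can also measure the size of the failure. Take the massless, conformally coupled field and $\kappa=H$. Expand about a fixed midpoint in $\eta$, and define $\rho_q$ by
\begin{equation}
W-W_{\rm vac}=(W-W_{\rm vac})|_{d=0}-\tfrac12a^4\rho_q\,d^2+O(d^4).
\label{rhoq}
\end{equation}
The coefficient of $d^2$ is $\frac18(\partial_{\eta_1}-\partial_{\eta_2})^2(W-W_{\rm vac})$. By the field equation and homogeneity, it equals $-\frac14\langle{:}\chi_\eta^2+(\nabla\chi)^2{:}\rangle$. Thus $a^4\rho_q=\int\mathcal E(dk)$. In other words, $\rho_q$ is the energy density of the quanta above the conformal vacuum, and $\rho_q\ge0$ in every homogeneous and isotropic state.

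Now compute the value $\rho_q^{\rm th}$ that the Planck correlation (\ref{K}) would require. Let $S=a_{\eta\eta\eta}/a_\eta-\frac32(a_{\eta\eta}/a_\eta)^2$ be the Schwarzian derivative. For $d>0$, $\Phi=K^{-1/2}$ solves $\partial_{\eta_1}^2\Phi+\frac12S\Phi=0$, with $\Phi=0$ and $\partial_{\eta_1}\Phi=1$ at $d=0$. Iteration gives $\Phi=d-Sd^3/12+(S^2-S_{\eta\eta})d^5/480+O(d^7)$. Hence
\[
K=\frac1{d^2}+\frac S6+\frac{S_{\eta\eta}+4S^2}{240}\,d^2+O(d^4),\qquad
\rho_q^{\rm th}=\frac{S_{\eta\eta}+4S^2}{480\pi^2a^4}.
\]
For Eq.~(\ref{MS}), in units $H_*=1$, we have $P=1/(2\cosh2\theta)$ and $\epsilon=1+\tanh2\theta$. This gives $4P^2=\epsilon(2-\epsilon)$, $S=-10P^3$ and $S_{\eta\eta}=[120-540(1-\epsilon)^2]P^4$. In terms of the black body density $\rho_T=\pi^2T^4/30=P^2/(480\pi^2a^4)$, every state therefore obeys
\begin{equation}
\frac{\rho_q-\rho_q^{\rm th}}{\rho_T}\;\ge\;-\frac{\rho_q^{\rm th}}{\rho_T}=5\epsilon(2-\epsilon)\left[32(1-\epsilon)^2-11\right].
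\label{gap}
\end{equation}
The conformal vacuum attains the bound. Thermality would require a negative energy density of quanta throughout the stage $0<\epsilon<1-\sqrt{11/32}\simeq0.41$. The right side of Eq.~(\ref{gap}) vanishes in the de Sitter limit, as it must. It grows as $210\,\epsilon$, so the mismatch is as large as the whole black body density at $\epsilon\simeq0.005$. It reaches $2205/128\simeq17$ at $\epsilon\simeq0.18$.

The theorem also changes the argument of Ref.~\cite{comment} about the entrance to inflation. A radiation era has no event horizon, yet it has a Hawking state. What it lacks is the energy source. For the conformal scalar with $R=0$, the known renormalized energy density is $\rho_\phi=\rho_q+H^4/(960\pi^2)$ \cite{bd}, where $\rho_q\propto a^{-4}$. With $\dot H=-2H^2$, every homogeneous and isotropic state gives
\[
\dot\rho_\phi+4H\rho_\phi=-\frac{H^5}{240\pi^2}.
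\]
The sign is opposite to that in Eq.~(\ref{source}). So the Stefan--Boltzmann source does not follow from the temperature (\ref{prob}), even where that temperature is exact.

\bigskip
\noindent\textbf{What follows for the observed universe?}
\medskip

For flat $\Lambda$CDM, $a^4H^2\propto\Omega_r+\Omega_ma+\Omega_\Lambda a^4$. This quartic has a repeated root only if
\[
27\,\Omega_m^4=256\,\Omega_\Lambda\Omega_r^3 .
\]
With $\Omega_m\simeq0.3$, $\Omega_\Lambda\simeq0.7$ and $\Omega_r\sim10^{-4}$, the two sides differ by nine orders of magnitude. The non-thermal behavior that Ref.~\cite{acquaviva} found for one field in one state thus has a counterpart for every free scalar field in every homogeneous and isotropic Hadamard state.

Reference \cite{comment} also noted that the energy scale of the model is far above the CMB limit from tensor modes, $\rho/m_{pl}^4\lesssim10^{-10}$ at horizon exit. The Reply \cite{reply} suggested that an integration constant can make $\rho$ small enough at that moment. This is not possible. Modes leave the horizon only while $\epsilon<1$, and Eq.~(\ref{MS}) then gives $\rho>2/(3\alpha)$ for any choice of the integration constants. For the quoted $\alpha$, this is $\rho>30\,m_{pl}^4$. The Reply also doubts that the standard tensor spectrum applies to the model, and we do not examine that point here.

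Our theorem concerns exact thermality of free scalar fields, seen by comoving observers in a spatially flat universe. It does not exclude approximate thermality close to de Sitter space, and it does not cover accelerated observers, higher spins or interactions. Within this setting, Eq.~(\ref{main}) lists every universe that can be thermal at the temperature $H/2\pi$, and the universe of Ref.~\cite{modak} is not among them.

\end{document}
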